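\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{.5\linespacing}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
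\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Virasoro constraints and the diagonal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth variety $X$ has the diagonal property if its diagonal is the zero scheme of a section of a vector bundle of rank $\dim X$ on $X\times X$. We show that the Atiyah class of such a variety is the commutator of an associative product, and deduce that its cohomology satisfies Virasoro constraints. For Picard number one, this gives a formula that forces the second Chern character to have nonnegative degree. As an application, we decide the diagonal property for all smooth complex complete intersections of dimension $n\geq 3$, and for all Fano $n$-folds of Picard number one and index at least $n-2$. In both classes it holds exactly for the Grassmannians.
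\end{abstract}
\maketitle

The diagonal of a Grassmannian is cut out by a section of a vector bundle whose rank is the dimension of the Grassmannian. The resulting Koszul resolution underlies much of what is known about its Chow ring and its derived category. Pragacz, Srinivas and Pati \cite{PSP} named this the \emph{diagonal property}, and posed the problem of determining which smooth varieties have it. They proved that a projective variety with this property whose Picard group is generated by an effective ample divisor is Fano of index at least two. This reduces the problem for complete intersections to the Fano range. There they excluded the odd-dimensional quadrics, and left the case of cubic threefolds open.

We solve the problem for all complete intersections of dimension at least three: the diagonal property holds only for projective spaces and the four-dimensional quadric (Theorem \ref{thm:ci}). We also solve it for Fano manifolds of Picard number one and large index (Theorem \ref{thm:fano}).

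Both classifications come from an obstruction that applies to every smooth projective variety. A bundle cutting out the diagonal restricts to $T_X$ on it, so the two factors of $X\times X$ split the Atiyah class of $T_X$ into two summands. These turn out to be the left and right multiplications of an associative product on $T_X[-1]$. The powers $\varphi\mapsto\varphi^{k+1}$ then act on Hodge cohomology as vector fields, and their divergences give relations among characteristic numbers (Theorem \ref{thm:vir}).

\paragraph{Relation to existing work.}
The obstructions in \cite{PSP} come from Serre duality for the determinant of the bundle, and from topology. We use the first of these, see Theorem \ref{thm:psp}. Abelian varieties are treated in \cite{Deb}, and flag manifolds in \cite{KP}, \cite{Kaji}.

That the Atiyah class is a Lie bracket on $T_X[-1]$ is due to Kapranov \cite{KapRW}, and the differential calculus on this Lie algebra was developed by Markarian \cite{Mar}. Obstructions built from the Atiyah class also occur in Kapranov's theory of noncommutative thickenings \cite{KapNC}. Our relations have the shape of the Virasoro constraints for moduli of sheaves and quiver representations in \cite{MOOP}, \cite{BLM}, \cite{LM}, but no moduli interpretation of $X$ is assumed. Obtaining such relations from the divergence of $\varphi\mapsto\varphi^{k+1}$ is the classical Schwinger--Dyson argument for matrix models.

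\paragraph{Notations and Conventions.}
Throughout, $X$ is a smooth connected complex projective variety of dimension $n$, with tangent bundle $T$ and cotangent bundle $\Omega$. The diagonal is $\Delta\subset X\times X$, its ideal is $I$, and the projections are $p_1,p_2$. We put
\[H=\bigoplus_p H^{p,p}(X),\qquad s_k(V)=k!\,\ch_k(V),\qquad s_k=s_k(T).\]
If $\Pic X\cong\Z$, we write $\OO(1)$ for the ample generator, $h$ for its first Chern class, and $d=\int h^n$ for the degree. The index $\iota$ is defined by $c_1(X)=\iota h$.

\section{Statements of results}
We consider the following two conditions on $X$.
\begin{itemize}
\item[$(D)$] There are a vector bundle $E$ of rank $n$ on $X\times X$ and a section $s$ of $E$ with zero scheme $\Delta$.
\item[$(D_2)$] There are a vector bundle $E$ of rank $n$ on the subscheme $\Delta_2\subset X\times X$ defined by $I^3$ and a section $s$ of $E$ with zero scheme $\Delta$.
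\end{itemize}
The first is the diagonal property. The second follows as soon as such a pair $(E,s)$ exists on some Zariski, analytic or formal neighbourhood of $\Delta$.

\subsection{The Virasoro constraints}

\begin{theorem}\label{thm:vir}
Suppose that $X$ satisfies $(D_2)$. Then there are classes $t_{ij}\in H^{i+j,i+j}(X)$ for $i,j\geq0$, and derivations $D_k$ of $H$ of bidegree $(k,k)$ for $k\geq 1$, such that $[D_k,D_l]=(l-k)D_{k+l}$ and
\begin{align}
D_kt_{ij}&=i\,t_{i+k,j}+j\,t_{i,j+k},\label{eq:V1}\\
s_k&=\sum_{i+j=k}(-1)^j\binom{k}{j}t_{ij},\label{eq:V2}\\
\int D_kf&=\sum_{i+j=k}\int t_{ij}\,f\qquad\text{for all }f\in H^{n-k,n-k}(X).\label{eq:V3}
\end{align}
\end{theorem}
This is proven in \S\ref{subsec:vir}.

\subsection{Characteristic classes}

\begin{theorem}\label{thm:ch2}
Let $n\geq3$, $\Pic X\cong\Z$ and $b_2(X)=1$. Suppose that $X$ satisfies $(D)$. Write $c_1(E)=a\,p_1^*h+b\,p_2^*h$, so that $a+b=\iota$, and put $\lambda=(a-b)/(n-1)$. Then there is a primitive rational class $v$ of type $(2,2)$ with
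\begin{equation}\label{eq:ch2}
\int (c_1(X)^2-2c_2(X))\,h^{n-2}=(n+1)\lambda^2d+(n-2)(n-3)\int v^2h^{n-4},
\end{equation}
where the last term is omitted for $n=3$. In particular,
\[\int\ch_2(T)\,h^{n-2}\geq\frac{n+1}{2}\,\lambda^2d\geq0 .\]
\end{theorem}

If there are no primitive classes of type $(2,2)$, the constraints determine all Pontryagin classes. They are those of projective space, up to rescaling.

\begin{theorem}\label{thm:pont}
Let $n\geq 3$, $h^{1,1}(X)=h^{2,2}(X)=1$ and $c_1(X)\neq0$ in $H^2(X,\C)$. Let $h$ be an ample class. If $X$ satisfies $(D_2)$, there is $\lambda\in\C$ with
\[s_{2k}=(n+1)\lambda^{2k}h^{2k}\qquad\text{for all }k\geq1 .\]
\end{theorem}

\begin{theorem}\label{thm:Pn}
Let $n\geq3$, $\Pic X\cong\Z$, $H^0(\OO(1))\neq0$ and $h^{2,2}(X)=1$. If $X$ satisfies $(D)$, then either $X\cong\PP^n$, or $X$ is a Fano manifold of index $2$ and degree $n!$ whose rational Pontryagin classes vanish.
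\end{theorem}

These are proven in \S\ref{sec:classes}.

\subsection{Classification}

\begin{theorem}\label{thm:ci}
A smooth complete intersection of dimension $n\geq3$ in a complex projective space satisfies $(D)$ if and only if it is a linear space or the quadric $Q^4=\Gr(2,4)$. If it is not linear, has dimension $n\geq5$ and has $c_1\neq0$, then it does not even satisfy $(D_2)$.
\end{theorem}

\begin{theorem}\label{thm:fano}
A Fano manifold of dimension $n\geq3$, Picard number one and index at least $n-2$ satisfies $(D)$ if and only if it is one of
\[\PP^n,\qquad\Gr(2,4),\qquad\Gr(2,5),\qquad\Gr(2,6).\]
In particular, among all threefolds and fourfolds with $\Pic X\cong\Z$ and $H^0(\OO(1))\neq0$, only $\PP^3$, $\PP^4$ and $Q^4$ satisfy $(D)$.
\end{theorem}

These are proven in \S\ref{sec:classification}.

\begin{remark}
By Theorem \ref{thm:fano}, the second alternative of Theorem \ref{thm:Pn} does not occur for $n\leq4$. We know no example of it, but we have not excluded it for $n\geq5$. This does not affect Theorems \ref{thm:ci} and \ref{thm:fano}.
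\end{remark}

\section{Preliminaries}

\subsection{Atiyah classes}
Let $V$ be a vector bundle on $X$, with connections $\nabla^i$ on the members $U_i$ of an open cover. Its Atiyah class $\at(V)\in H^1(X,\Omega\otimes\End V)$ is the class of the cocycle $\nabla^j-\nabla^i$. We work in the rigid symmetric monoidal category $D^b(X)$ and put
\[\fa=T[-1],\qquad S=\Sym(\fa^\vee)=\bigoplus_{p=0}^n\Omega^p[p].\]
Then $\at(V)$ is a morphism $\fa\otimes V\to V$, and $\Hom(\OO_X,S)=\bigoplus_pH^p(X,\Omega^p)$ is a commutative algebra. We identify this algebra with $H$, scaled in each degree in the usual way so that
\begin{equation}\label{eq:chern}
\tr(\at(V)^k)=s_k(V)
\end{equation}
for all $V$ \cite{At}.

\subsection{Polynomial calculus on $\fa$}\label{subsec:calculus}
For $W\in D^b(X)$, let
\[P(W)=\Hom(\OO_X,S\otimes W)=\bigoplus_p\Hom(\Sym^p\fa,W).\]
We think of its elements as polynomial maps from $\fa$ to $W$, graded by their degree $p$. Thus $P(\OO_X)=H$, and $P(\fa)$ consists of the polynomial vector fields. The identity of $\fa$ is a vector field $\varphi$ of degree one. Any morphism $W\otimes W'\to W''$ induces an $H$-bilinear product $P(W)\times P(W')\to P(W'')$.

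The derivation $S\to S\otimes\fa^\vee$ which is the identity on generators gives a differential $\mathrm d\colon P(W)\to P(\fa^\vee\otimes W)$, with $\mathrm d\varphi=\id_\fa$. For $\xi\in P(\fa)$ and $w\in P(W)$, put
\[\partial_\xi w=(\mathrm dw)(\xi)\in P(W),\qquad\dv\xi=\Tr(\mathrm d\xi)\in H .\]
Here $\Tr\colon\End\fa\to\OO_X$ is the categorical trace. Because of the shift, $\Tr=-\tr$ on $\End\fa=\End T$.

These operations are built from symmetries, evaluations and coevaluations. They therefore obey the same rules as for polynomial maps of vector spaces. We need the following ones. The operators $\mathrm d$ and $\partial_\xi$ are natural in $W$ and satisfy the Leibniz rule for every product as above. Moreover,
\begin{equation}\label{eq:rules}
[\partial_\xi,\partial_\eta]=\partial_{\partial_\xi\eta-\partial_\eta\xi},\qquad
\dv(f\xi)=\partial_\xi f+f\dv\xi\quad(f\in H).
\end{equation}
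No signs occur, since all elements are morphisms of degree zero in $D^b(X)$. The one difference from vector spaces is that $\Sym^{n+1}(\fa^\vee)=0$, so that \emph{every polynomial map of degree $n+1$ vanishes}.

\subsection{The determinant obstruction}
A line bundle is \emph{cohomologically trivial} if all its cohomology groups vanish. The following is the case $\Pic X\cong\Z$ of the criterion in \cite[\S2.2]{PSP}.

\begin{theorem}[Pragacz--Srinivas--Pati]\label{thm:psp}
Let $n\geq2$ and $\Pic X\cong\Z$, and suppose that $X$ satisfies $(D)$. Then $\det E=\OO(a)\boxtimes\OO(b)$ with $a+b=\iota$, and both $\OO(-a)$ and $\OO(-b)$ are cohomologically trivial.
\end{theorem}

In particular $a,b\neq0$. If moreover $H^0(\OO(1))\neq0$, then $a,b\geq1$, so $X$ is Fano of index at least two.

\section{Constructions}
In this section we fix a pair $(E,s)$ as in $(D_2)$.

\subsection{The two partial Atiyah classes}
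For a local vector field $u$ on $X$, let $u'$ and $u''$ be the corresponding vector fields along the first and second factor of $X\times X$. Since the components of $s$ generate $I/I^3$, differentiating $s$ along $u'$ gives an isomorphism $T\cong E|_\Delta$. We use it as an identification.

\begin{construction}
The scheme $\Delta_2$ has the same underlying space as $X$. Choose an affine open cover $(U_i)$ and trivializations of $E$ on it. For a local vector field $w$ on $X\times X$, differentiation in the $i$-th trivialization gives operators
\[\nabla^i_w\colon E\to E/I^2E,\qquad\nabla^i_w\colon E/I^2E\to E/IE=T .\]
The difference $\theta_{ij}(w)=\nabla^j_w-\nabla^i_w$ is given by an $\OO$-linear endomorphism of $E/I^2E$. Put
\[L_{ij}(u)=\theta_{ij}(u')|_\Delta,\qquad R_{ij}(u)=\theta_{ij}(u'')|_\Delta .\]
These are cocycles. We denote their classes by $L,R\in H^1(X,\Omega\otimes\End T)$.
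\end{construction}

In the next lemma, $u$ and $v$ label the tensor slots, and cup products are formed using composition in $\End T$.

\begin{lemma}\label{lem:LR}
The following identities hold.
\begin{enumerate}
\item $L+R=\at(T)$.
\item $L(u)v=R(v)u$ in $H^1(X,\Omega\otimes\Omega\otimes T)$.
\item $L(u)\cup R(v)+R(v)\cup L(u)=0$ in $H^2(X,\Omega\otimes\Omega\otimes\End T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector field $u'+u''$ preserves $I$. So $u\mapsto\nabla^i_{u'+u''}$ induces a connection on $T$ over $U_i$. The differences of these connections are $L_{ij}+R_{ij}$, which proves (1). For the same reason,
\[\nabla^i_{u'}s|_\Delta=u,\qquad\nabla^i_{v''}s|_\Delta=-v .\]

For (2), put $Q_i(u,v)=\nabla^i_{u'}\nabla^i_{v''}s\in T$. This is $\OO_X$-bilinear in $u$ and $v$, because $u'$ annihilates functions pulled back by $p_2$. Substitute $\nabla^j=\nabla^i+\theta_{ij}$ and discard the terms in which $s$ is not differentiated, as they vanish on $\Delta$. We find
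\[Q_j(u,v)-Q_i(u,v)=-L_{ij}(u)v+R_{ij}(v)u ,\]
so the right hand side is a coboundary.

For (3), note that $[\nabla^i_{u'},\nabla^i_{v''}]=0$, since $u'$ and $v''$ commute. Hence
\[K_{ij}(u,v):=[\nabla^i_{u'},\nabla^j_{v''}]=[\nabla^i_{u'},\theta_{ij}(v'')]\]
is an $\OO$-linear map $E\to E/IE$, that is, an endomorphism of $T$. It is bilinear in $u,v$ as before. On triple intersections,
\begin{align*}
(K_{jk}-K_{ik}+K_{ij})(u,v)&=[\theta_{ij}(u'),\nabla^k_{v''}]-[\theta_{ij}(u'),\nabla^j_{v''}]\\
&=L_{ij}(u)R_{jk}(v)-R_{jk}(v)L_{ij}(u).
\end{align*}
The first term represents $L(u)\cup R(v)$. By graded commutativity of the cup product, $R_{jk}(v)L_{ij}(u)$ represents $-R(v)\cup L(u)$.
\end{proof}

\subsection{The associative product}
The classes $L$ and $R$ are morphisms $\fa\otimes T\to T$. Tensoring on the right with $\OO_X[-1]$ turns them into morphisms
\[\mu,\rho\colon\fa\otimes\fa\to\fa .\]
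Let $\sigma$ be the symmetry of $\fa\otimes\fa$.

\begin{proposition}\label{prop:assoc}
The product $\mu$ is associative, and its commutator $\mu-\mu\sigma$ is the morphism induced by $\at(T)$.
\end{proposition}

\begin{proof}
On $\fa\otimes\fa=(T\otimes T)[-2]$, the symmetry $\sigma$ is minus the transposition of the two factors. Thus Lemma \ref{lem:LR}(2) says that $\rho=-\mu\sigma$. Together with Lemma \ref{lem:LR}(1), this proves the second statement.

The composites $\mu(1\otimes\rho)$ and $\rho(1\otimes\mu)$ are given by the cup products $L\cup R$ and $R\cup L$, up to one and the same sign. Precomposing with $\sigma\otimes1$ exchanges the first two slots and changes the sign. So Lemma \ref{lem:LR}(3) says that
\[\mu(1\otimes\rho)=\rho(1\otimes\mu)(\sigma\otimes1).\]
Write $\mu$ as juxtaposition, and label the three inputs by $x,y,z$, with permutations of the inputs performed by $\sigma$. Since $\rho=-\mu\sigma$, the last equation reads $-x(zy)=-(xz)y$.
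\end{proof}

\subsection{Proof of Theorem \ref{thm:vir}}\label{subsec:vir}
By Proposition \ref{prop:assoc}, $P(\fa)$ is an associative $H$-algebra without unit. Let $\ell,r\in P(\End\fa)$ be left and right multiplication by $\varphi$. By associativity, $\ell$ and $r$ commute, and $\ell^k$ and $r^k$ are left and right multiplication by $\varphi^k$. Define
\[\xi_k=\varphi^{k+1},\qquad D_k=\partial_{\xi_k},\qquad t_{ij}=\tr(\ell^ir^j).\]
Since $\xi_k$ has degree $k+1$, the derivation $D_k$ of $H$ has bidegree $(k,k)$.

We have $\partial_{\xi_k}\varphi=\varphi^{k+1}$. By the Leibniz rule, $\partial_{\xi_k}\xi_l=(l+1)\xi_{k+l}$, and \eqref{eq:rules} gives the commutation relation. By naturality, $\partial_{\xi_k}\ell=\ell^{k+1}$ and $\partial_{\xi_k}r=r^{k+1}$, which gives \eqref{eq:V1}. By Proposition \ref{prop:assoc} we have $\at(T)=\ell-r$, so \eqref{eq:V2} follows from \eqref{eq:chern}.

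Finally, the Leibniz rule gives $\mathrm d\xi_k=\sum_{i+j=k}\ell^ir^j$, and hence
\[\dv\xi_k=-\sum_{i+j=k}t_{ij}.\]
If $f\in H^{n-k,n-k}(X)$, the vector field $f\xi_k$ has degree $n+1$ and is therefore zero. By \eqref{eq:rules},
\[0=\dv(f\xi_k)=D_kf-\sum_{i+j=k}t_{ij}\,f .\]
This proves \eqref{eq:V3}.\qed

\medskip
When $E$ is defined globally, some of these classes are Chern characters.

\begin{lemma}\label{lem:global}
Suppose that $(E,s)$ comes from $X\times X$. Fix $x\in X$ and put $E'=E|_{X\times\{x\}}$ and $E''=E|_{\{x\}\times X}$. If $H^q(X,\OO_X)=0$ for $1\leq q\leq k$, then
\[t_{k0}=s_k(E'),\qquad t_{0k}=(-1)^ks_k(E'').\]
\end{lemma}

\begin{proof}
Let $A\in H^1(X\times X,p_1^*\Omega\otimes\End E)$ be the component of $\at(E)$ along the first factor. It restricts to $L=\ell$ on $\Delta$, and to $\at(E')$ on $X\times\{x\}$. By the K\"unneth formula and the hypothesis, $\tr(A^k)\in H^k(X\times X,p_1^*\Omega^k)$ is pulled back by $p_1$. So its restrictions to $\Delta$ and $X\times\{x\}$ agree. The second formula follows in the same way, using $R=-r$.
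\end{proof}

\section{Properties of characteristic classes}\label{sec:classes}

\subsection{The second Chern character}

\begin{situation}\label{sit:one}
Let $X$ satisfy $(D_2)$, with $n\geq3$ and $h^{1,1}(X)=1$. Let $h$ be an ample class and $d=\int h^n$. Define $a,b,\lambda\in\C$ by
\[t_{10}=ah,\qquad t_{01}=-bh,\qquad\lambda=\frac{a-b}{n-1}.\]
We assume that $(a,b)\neq(0,0)$. This is automatic if $c_1(X)\neq0$, since $c_1(X)=(a+b)h$ by \eqref{eq:V2}. Put $v=D_1h-\lambda h^2$. Let $V=\int v^2h^{n-4}$ if $n\geq4$, and $V=0$ if $n=3$.
\end{situation}

\begin{lemma}\label{lem:one}
In Situation \ref{sit:one}, the class $v$ is primitive, and
\begin{align*}
\int t_{11}h^{n-2}&=-\lambda^2d-\tfrac12(n-2)(n-3)V,\\
\int s_2\,h^{n-2}&=(n+1)\lambda^2d+(n-2)(n-3)V .
\end{align*}
\end{lemma}

\begin{proof}
Apply \eqref{eq:V3} with $k=1$ and $f=h^{n-1}$. This gives
\[(n-1)\int h^{n-2}D_1h=(a-b)d,\]
that is, $\int vh^{n-2}=0$. As $h^{1,1}(X)=1$, it follows that $vh^{n-3}=0$, so $v$ is primitive. For $n=3$ this means $v=0$.

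Next, take $k=1$ and $f=vh^{n-3}$. Using that $v$ is primitive, we get
\begin{equation}\label{eq:Dv}
\int h^{n-3}D_1v=-(n-3)V .
\end{equation}
By \eqref{eq:V1}, we have $D_1^2t_{10}=2t_{30}=2D_2t_{10}$, and likewise for $t_{01}$. One of these two classes is a nonzero multiple of $h$, so
\[D_2h=\tfrac12D_1^2h=\lambda^2h^3+\lambda hv+\tfrac12D_1v .\]
Now \eqref{eq:V3} with $k=2$ and $f=h^{n-2}$, together with \eqref{eq:Dv}, gives
\[\int(t_{20}+t_{11}+t_{02})h^{n-2}=(n-2)\left(\lambda^2d-\tfrac12(n-3)V\right).\]
On the other hand, $t_{20}+t_{02}=D_1(t_{10}+t_{01})=(a-b)D_1h$, so that
\[\int(t_{20}+t_{02})h^{n-2}=(n-1)\lambda^2d .\]
Subtracting gives the first formula. The second follows from $s_2=t_{20}-2t_{11}+t_{02}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ch2}]
The hypotheses imply $h^{1,1}(X)=1$ and $H^1(\OO_X)=H^2(\OO_X)=0$. By Lemma \ref{lem:global}, the numbers $a,b$ of the theorem are those of Situation \ref{sit:one}. They are nonzero by Theorem \ref{thm:psp}. Since $s_2=c_1^2-2c_2$, Lemma \ref{lem:one} gives \eqref{eq:ch2}. Moreover,
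\[v=\frac{t_{20}}{a}-\lambda h^2=\frac{s_2(E')}{a}-\lambda h^2\]
is rational. By the Hodge--Riemann relations for real primitive classes of type $(2,2)$, we have $V\geq0$.
\end{proof}

\subsection{Pontryagin classes}
The following proposition contains Theorem \ref{thm:pont}.

\begin{proposition}\label{prop:pont}
In Situation \ref{sit:one}, suppose that $h^{2,2}(X)=1$. Then for all $k\geq1$,
\[t_{k0}=a\lambda^{k-1}h^k,\qquad t_{0k}=-b\lambda^{k-1}h^k,\qquad s_{2k}=(n+1)\lambda^{2k}h^{2k}.\]
\end{proposition}

\begin{proof}
Here $v=0$, so $D_1h=\lambda h^2$, and $t_{11}=-\lambda^2h^2$ by Lemma \ref{lem:one}. The first two formulas follow by induction from $D_1t_{k0}=k\,t_{k+1,0}$ and $D_1t_{0k}=k\,t_{0,k+1}$. Since $D_kt_{10}=t_{k+1,0}$ and $D_kt_{01}=t_{0,k+1}$, and $(a,b)\neq(0,0)$, we obtain
\begin{equation}\label{eq:Dkh}
D_kh=\lambda^kh^{k+1}.
\end{equation}

Put $m_{ij}=t_{ij}+t_{ji}$. We claim that $m_{ij}=-2(\lambda h)^{i+j}$ for $i,j\geq1$. This holds for $m_{11}$. It holds for $m_{k+1,1}=D_kt_{11}$ by \eqref{eq:Dkh}. The remaining cases follow from \eqref{eq:V1} and \eqref{eq:Dkh}:
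\[m_{i,l+1}=D_lm_{i1}-i\,m_{i+l,1}=\bigl(-2(i+1)+2i\bigr)(\lambda h)^{i+l+1}.\]
For an even index, the right hand side of \eqref{eq:V2} is symmetric in $i$ and $j$. Therefore
\begin{align*}
s_{2k}&=t_{2k,0}+t_{0,2k}+\frac12\sum_{0<j<2k}(-1)^j\binom{2k}{j}m_{2k-j,j}\\
&=(n-1)(\lambda h)^{2k}+2(\lambda h)^{2k}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:Pn}}
By Theorem \ref{thm:psp}, $X$ is Fano of index $\iota=a+b$ with $a,b\geq1$. In particular $H^q(\OO_X)=0$ for $q>0$, and $h^{1,1}(X)=1$. So Lemma \ref{lem:global} and Proposition \ref{prop:pont} apply. After exchanging the factors of $X\times X$, we may assume that $\lambda\geq0$.

\paragraph{The Hilbert polynomial.}
The class $e^{-c_1/2}\operatorname{td}(X)$ depends only on the classes $s_{2k}$. Hence
\[\operatorname{td}(X)=e^{\iota h/2}\left(\frac{\lambda h/2}{\sinh(\lambda h/2)}\right)^{n+1}.\]
By Riemann--Roch on $\PP^n$ and homogeneity, the coefficient of $z^n$ in
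\[e^{uz}\left(\frac{\lambda z/2}{\sinh(\lambda z/2)}\right)^{n+1}\]
is $\frac1{n!}\prod_{j=0}^{n-1}\bigl(u+(j-\frac{n-1}2)\lambda\bigr)$. Taking $u=k+\iota/2$, we get
\begin{equation}\label{eq:hilb}
\chi(\OO(k))=\frac d{n!}\prod_{j=0}^{n-1}(k+b+j\lambda).
\end{equation}
By Kodaira vanishing, $\chi(\OO(k))=0$ for $-\iota<k<0$, and $\chi(\OO_X)=1$. Since $\iota\geq2$, the number $-1$ is a root of \eqref{eq:hilb}. This forces $b=1$.

If $\lambda=0$, then $\iota=2$ and $d=n!$, and all $s_{2k}$ vanish. This is the second alternative of the theorem.

Suppose that $\lambda>0$. Then $\iota\geq3$, so $-2$ is also a root. Thus $\lambda=1/m$ for an integer $m$ with $1\leq m\leq n-1$. The equation $\chi(\OO_X)=1$ becomes
\begin{equation}\label{eq:binom}
d\,\binom{m+n-1}{m-1}=m^n .
\end{equation}
If $m=1$, then $\iota=n+1$, and $X\cong\PP^n$ by the theorem of Kobayashi and Ochiai \cite{KO}.

\paragraph{The case $m\geq2$.}
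Put $N=m+n-1$ and $q=m-1$, so that $N\geq2q$. We use two classical facts \cite{Erd}. For $N\geq2q$, the number $\binom Nq$ has a prime factor larger than $q$ (Sylvester). Moreover, every prime power dividing $\binom Nq$ is at most $N$.

By \eqref{eq:binom}, Sylvester's prime divides $m$, so it equals $m$. Then $\binom Nq$ is a power of this prime, and hence $\binom Nq\leq N$. This forces $q=1$. So $m=2$ and $d=2^n/(n+1)$.

By Lemma \ref{lem:global} and Proposition \ref{prop:pont}, we now have $s_k(E'')=(-\frac12)^{k-1}h^k$. Newton's identities give $c(E'')=(1-h/2)^{-2}$ in rational cohomology. Therefore
\[\int c_{n-1}(E'')\,h=\frac{n}{2^{n-1}}\,d=\frac{2n}{n+1}.\]
This is not an integer, a contradiction.\qed

\section{Classification}\label{sec:classification}
Every Grassmannian satisfies $(D)$. If $\mathcal S$ and $\mathcal Q$ are its tautological subbundle and quotient bundle, the natural map $p_1^*\mathcal S\to p_2^*\mathcal Q$ has zero scheme $\Delta$. So it remains to exclude all other cases.

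\subsection{Complete intersections}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
Let $X$ be a nonlinear complete intersection of multidegree $(d_1,\dots,d_c)$, with $c\geq1$ and all $d_i\geq2$. By the Lefschetz theorems, $\Pic X$ is generated by the hyperplane class, $b_2(X)=1$, and $b_4(X)=1$ unless $n=4$. The Euler sequence and the normal bundle sequence give
\[s_2=(n+1-A)h^2,\qquad s_4=(n+1-B)h^4,\]
where $A=\sum(d_i^2-1)\geq 3$ and $B=\sum(d_i^4-1)\geq5A$.

Suppose that $n\geq5$, that $c_1(X)\neq0$ and that $(D_2)$ holds. Theorem \ref{thm:pont} gives $s_2^2=(n+1)s_4$. Since $h^4\neq0$, this means that
\[A^2+(n+1)(B-2A)=0,\]
which is impossible. This proves the second statement. It also proves the first for $n\geq5$, because $(D)$ forces $c_1(X)\neq0$ by Theorem \ref{thm:psp}.

Suppose that $n\in\{3,4\}$ and that $(D)$ holds. Theorem \ref{thm:ch2} gives $A\leq n+1\leq5$. Hence $X$ is a quadric. The quadric $Q^3$ has index $3$ and is excluded by Theorem \ref{thm:Pn}, or by \cite{PSP}.
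\end{proof}

\subsection{Linear sections of Grassmannians}\label{subsec:sections}
Let $X$ be $\Gr(2,m)$ or a smooth linear section of it, of dimension $n\geq5$, where $m\in\{5,6\}$. By the Lefschetz theorem, $H^4(X,\Q)$ has the basis $h^2$, $c_2(\mathcal S)$. The class $c_2(\mathcal S)$ is represented by $\Gr(2,m-1)$, so $\int c_2(\mathcal S)^ih^{n-2i}$ is the degree $e_i$ of $\Gr(2,m-i)$. The degrees of $\Gr(2,3),\dots,\Gr(2,6)$ are $1,2,5,14$.

A primitive rational class has the form $v=t\,(c_2(\mathcal S)-\frac{e_1}{e_0}h^2)$ with $t\in\Q$. Then
\begin{equation}\label{eq:V}
V=\int v^2h^{n-4}=t^2\left(e_2-\frac{e_1^2}{e_0}\right)=
\begin{cases}t^2/5,&m=5,\\ 3t^2/14,&m=6.\end{cases}
\end{equation}

\subsection{Fano manifolds of large index}
We recall the classification of Fano manifolds of dimension $n\geq3$, Picard number one and index $\iota\geq n-2$, due to Kobayashi--Ochiai \cite{KO}, Fujita \cite{Fuj}, Mukai \cite{Muk} and Mella \cite{Mel}; see also \cite{IP}. In all cases $H^0(\OO(1))\neq0$.
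\begin{itemize}
\item If $\iota\geq n$, then $X$ is $\PP^n$ or a quadric.
\item If $\iota=n-1$, then $d\leq5$. For $d\leq4$, $X$ is a weighted complete intersection. For $d=5$, it is a linear section of $\Gr(2,5)$.
\item If $\iota=n-2$ and $n\geq4$, then $d$ is even and $d\leq18$. For $d\leq8$, $X$ is a weighted complete intersection. For $d=10$, we have $n\leq6$. For $d=12,14,16,18$, $X$ is a linear section of the spinor tenfold, of $\Gr(2,6)$, of the Lagrangian Grassmannian $\operatorname{LG}(3,6)$, or of the adjoint variety of $G_2$, respectively.
\end{itemize}
Linear sections of codimension zero are allowed here.

For $\iota=n-1$, the intersection of $n-2$ general members of $|\OO(1)|$ is a del Pezzo surface of degree $d$, which has $c_1^2-2c_2=3d-24$. For $\iota=n-2$ it is a K3 surface, which has $c_1^2-2c_2=-48$. The normal bundle sequence therefore gives
\begin{equation}\label{eq:s2}
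\int s_2h^{n-2}=\begin{cases}(n+1)d-24,&\iota=n-1,\\(n-2)d-48,&\iota=n-2.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Suppose that $X$ satisfies $(D)$. By Theorem \ref{thm:ci} we may assume that $\iota\in\{n-1,n-2\}$. We have $\iota=a+b$ with $a,b\geq1$.

If $n=3$, then $h^{2,2}(X)=1$, and Theorem \ref{thm:Pn} forces $\iota=2$ and $d=6$. There is no such variety in the list.

Let $n=4$. If $\iota=3$, then $\lambda=\pm\frac13$, and Theorem \ref{thm:ch2} gives $5d-24\geq5d/9$. This contradicts $d\leq5$. If $\iota=2$, the same theorem gives $2d-48\geq0$, which contradicts $d\leq18$.

Let $n\geq5$, so that $\iota\geq3$. Theorem \ref{thm:Pn} excludes all cases with $b_4(X)=1$. By the Lefschetz theorem, these include the weighted complete intersections and the cases $d=12,16,18$. For $d=10$, the number \eqref{eq:s2} is negative, contradicting Theorem \ref{thm:ch2}. The same holds for $d=14$ and $n=5$.

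Apart from $\Gr(2,5)$ and $\Gr(2,6)$, three cases remain. For each possible value of $|a-b|$, we solve \eqref{eq:ch2} for $V$ and \eqref{eq:V} for $t^2$:
\[
\begin{array}{ccc|c|c|c|c}
d&n&\iota&\int s_2h^{n-2}&|a-b|&V&t^2\\\hline
5&5&4&6&0&1&5\\
&&&&2&<0&\\\hline
14&6&4&8&0&2/3&28/9\\
&&&&2&<0&\\\hline
14&7&5&22&1&17/18&119/27\\
&&&&3&<0&
\end{array}
\]
None of the rows has a rational solution $t$. This proves the first statement.

For the second, Theorem \ref{thm:psp} shows that a threefold or fourfold as in the statement which satisfies $(D)$ is Fano of index at least $2\geq n-2$.
\end{proof}

\begin{example}
The two remaining Grassmannians do solve \eqref{eq:ch2}. For $\Gr(2,m)$ and $E=\mathcal S^\vee\boxtimes\mathcal Q$, we have $(a,b)=(m-2,2)$. For $m=5$, the equation reads $11=\frac75+\frac{12}5t^2$, so $t^2=4$. For $m=6$, it reads $36=\frac{72}7+\frac{45}7t^2$, and again $t^2=4$.
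\end{example}

\end{document}
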